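\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{{\cal H}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cV}{{\cal V}}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\wto}{\rightharpoondown}

\begin{document}
\title{On Convergence to Equilibrium Distribution for the Klein--Gordon Equation without a Mixing Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_t$ be the law at time $t$ of a random solution to the Klein--Gordon equation in $\R^n$, $n\ge1$, with a smooth compactly supported magnetic potential. Suppose that $\mu_0$ is translation-invariant and ergodic, with finite mean energy density. We prove that $\mu_t$ is asymptotically the convolution of a fixed Gaussian measure with the evolution of the zero-entropy part of the data. In particular, $\mu_t$ has a Gaussian limit whenever $\mu_0$ has zero mean and trivial tail, or only the $K$-property. No rate of mixing and no higher moment is needed, and the convergence holds in the local energy space itself. The $K$-property cannot be relaxed to mixing of all orders: we construct such a measure, with compactly supported covariance, for which $\mu_t$ approaches equilibrium and returns to its non-Gaussian initial state infinitely often.
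\end{abstract}

\section{Introduction}

An infinite linear system can reach statistical equilibrium because dispersion brings together contributions from distant parts of the initial state. This paper asks how independent those parts have to be. We consider the Klein--Gordon equation (KGE)
\begin{equation}\label{KG}
\ddot u=\sum_{j=1}^n(\partial_j-iA_j(x))^2u-m^2u,\qquad (u,\dot u)|_{t=0}=Y_0=(u_0,v_0),
\end{equation}
where $x\in\R^n$, $m>0$, and $Y_0$ is a random function with law $\mu_0$.

Dudnikova, Komech, Kopylova and Suhov \cite[Theorem A]{DKKS} obtained the convergence of the law $\mu_t$ of $(u,\dot u)$ to a Gaussian probability measure (GPM). Their main hypothesis is
\begin{equation}\label{old}
\int_0^\infty r^{n-1}\varphi^{1/2}(r)\,dr<\infty,
\end{equation}
where $\varphi$ is the Ibragimov--Linnik mixing coefficient of $\mu_0$. A variant uses a rate for the Rosenblatt coefficient and a moment of order $2+\delta$. The convergence holds with a loss of $\ve$ derivatives relative to the local energy space $\cH$. For variable coefficients it is assumed that $n\ge2$, with a nonzero magnetic field if $n=2$. The method was carried over to the wave equation \cite{DKRS}, the Dirac equation \cite{KK}, harmonic crystals \cite{DKS} and fields coupled to a particle \cite{D}, under mixing hypotheses of the same type. It is pointed out in \cite{DKS} that an entropy condition can replace mixing for the ideal gas, and that no analogue was known for the crystal.

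We describe the long-time behaviour in terms of the Pinsker $\sigma$-algebra $\Pi$, the largest factor on which the space translations have zero Kolmogorov--Sinai entropy. The results hold for all $n\ge1$.

\begin{itemize}
\item For a translation-invariant ergodic $\mu_0$, condition (\ref{old}) can be replaced by $E(Y_0|\Pi)=0$. The convergence holds in $\cH$, for every smooth compactly supported potential (Theorem A).
\item Without that condition, $Y_0-E(Y_0|\Pi)$ still tends to a Gaussian equilibrium, and becomes independent of the remaining part (Theorem B). So every obstruction to equilibrium has zero entropy.
\item Such an obstruction can occur even if $\mu_0$ is mixing of all orders, has all moments, and has a smooth compactly supported covariance (Theorem C).
\item If only the covariance is translation-invariant, as in \cite{DKKS}, then $\varphi(r)\to0$ suffices, with no rate. Here the local energies must be uniformly integrable (Theorem D).
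\end{itemize}

The closest results in probability concern Fourier transforms of stationary data at almost every fixed frequency. Central Limit Theorems (CLTs) without rates were proved for them by Peligrad and Wu \cite{PW}, Cohen and Conze \cite{CC}, Peligrad and Zhang \cite{PZ}, and recently by Bj\"orklund \cite{Bj} for random measures of completely positive entropy. The paper \cite{Bj} also gives an ergodic zero-entropy counterexample for that statistic. From this line of work we take the idea that an $L^2$-approximation of the observable is enough once one averages over the frequency. For the KGE, the dynamics performs this averaging at every large time.

The proof of Theorems A and B has three steps.

\noindent{\bf I.} For constant coefficients, we write a linear functional of the solution as $\cos(t\Omega)f+\sin(t\Omega)g$, where $\Omega$ is a self-adjoint operator in $L^2(\mu_0)$. Approximations of $f,g$ in $L^2(\mu_0)$ are therefore uniform in time.

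\noindent{\bf II.} Austin's weak Pinsker theorem \cite{Au} gives approximations with a finite range of dependence. For these we prove a CLT conditionally on $\Pi$, by Stein's argument in the form used by Bolthausen \cite{Bo}.

\noindent{\bf III.} We reduce variable coefficients to constant ones by a scattering estimate in mean square, which needs no decay of the covariance.

The results are stated in Section 2. Sections 3--7 treat constant coefficients, and Sections 8 and 9 variable ones. Theorem C is proved in Section 10. Two elementary lemmas are collected in the Appendix.

\section{Main results}
\subsection{Notation}

The only condition on the equation is

\medskip\noindent{\bf E.} The $A_j$ are real $C^\infty$-functions supported in a ball $B_{R_0}=\{|x|<R_0\}$.\medskip

Let $\cH=H^1_{\rm loc}(\R^n)\oplus L^2_{\rm loc}(\R^n)$ be the Fr\'echet space of complex pairs $Y=(u,v)$, with the seminorms
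$$
\|Y\|_R^2=\int_{B_R}(|v|^2+|\nabla u|^2+m^2|u|^2)\,dx .
$$
Equation (\ref{KG}) defines a group $U(t)$ of continuous operators in $\cH$. We write $U_0(t)$ when $A=0$, and $\mu_t$ is the law of $U(t)Y_0$. Set $\cD=C_0^\infty\oplus C_0^\infty$ and $\langle Y,\Psi\rangle={\rm Re}\int Y\cdot\overline\Psi\,dx$. The adjoint groups $U'(t)$, $U_0'(t)$ preserve $\cD$. A measure $\mu$ on $\cH$ is determined by $\hat\mu(\Psi)=\int e^{i\langle Y,\Psi\rangle}\mu(dY)$, $\Psi\in\cD$. The symbol $\wto$ means convergence on all bounded continuous functionals on $\cH$.

We put $T_hY(x)=Y(x-h)$, $\hat\psi(k)=\int e^{ik\cdot x}\psi(x)dx$ and $\om(k)=\sqrt{m^2+|k|^2}$. Then
\begin{equation}\label{dual}
U_0'(t)\Psi=\cos(t\om(D))\Psi+\sin(t\om(D))\Psi^*,\quad
\Psi^*:=(-\om(D)\Psi^1,\ \om(D)^{-1}\Psi^0).
\end{equation}

Call a random element $Y$ of $\cH$ {\it homogeneous} if $E\|Y\|_R^2<\infty$ for all $R$ and the quadratic form $\cQ^Y(\Psi)=E\langle Y,\Psi\rangle^2$ is translation-invariant. Then $E\|Y\|_R^2=e(Y)|B_R|$, where $e(Y)$ is the mean energy density, and $\cQ^Y$ extends to Schwartz functions. Define
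\begin{equation}\label{Qinf}
\cQ^Y_\infty(\Psi)=\tfrac12\big(\cQ^Y(\Psi)+\cQ^Y(\Psi^*)\big).
\end{equation}
This is the limiting covariance of \cite{DKKS}.

For an open set ${\cal O}\subset\R^n$, let $\sigma({\cal O})$ be generated by the $\langle Y_0,\Psi\rangle$ with $\Psi$ supported in ${\cal O}$. Let $\rho(r)$ be the supremum of the correlation coefficients of real variables from $L^2(\sigma({\cal O}_1))$ and $L^2(\sigma({\cal O}_2))$, over bounded open sets at distance at least $r$. One has $\rho\le2\varphi^{1/2}$ \cite[Section 17.2]{IL}.

\subsection{The Pinsker algebra}

Let $\mu_0$ be translation-invariant and ergodic, and take $(\cH,\mu_0)$ as the probability space. The translations have at most countably many eigenfrequencies. So we can fix $a_0>0$ such that none lies in $(2\pi/a_0)\Z^n\setminus\{0\}$. Then the lattice $a_0\Z^n$ acts ergodically.

The {\it Pinsker algebra} $\Pi$ is the largest invariant $\sigma$-algebra on which this lattice action has zero entropy. (See \cite{Co} for the entropy of $\Z^n$-actions.) It is invariant under every $T_h$, since $T_h$ commutes with the lattice. Passing to a sublattice multiplies the entropy by the index. Hence the lattices $Na_0\Z^n$ and $N^{-1}a_0\Z^n$, $N=1,2,\dots$, give the same $\Pi$. The measure has the {\it $K$-property}, or completely positive entropy, if $\Pi$ is trivial.

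\subsection{Main assumptions and results}

{\bf S1.} $\mu_0$ is translation-invariant and ergodic.

\noindent{\bf S2.} $E\|Y_0\|_1^2<\infty$.

\noindent{\bf S3.} $E(Y_0|\Pi)=0$.

\medskip\noindent{\bf Theorem A} {\it Let $n\ge1$, $m>0$, and let {\bf E}, {\bf S1--S3} hold. Then

i) $\mu_t\wto\mu_\infty$ in $\cH$ as $t\to\infty$.

ii) $\mu_\infty$ is a GPM on $\cH$, invariant under $U(t)$.

iii) For $\Psi\in\cD$,
\begin{equation}\label{muinf}
\hat\mu_\infty(\Psi)=\lim_{T\to\infty}\exp\{-\tfrac12\cQ^{Y_0}_\infty(U'(T)\Psi)\}.
\end{equation}
If $A=0$, the right-hand side equals $\exp\{-\frac12\cQ^{Y_0}_\infty(\Psi)\}$.}

\medskip
In general, set $Y^\Pi=E(Y_0|\Pi)$ and $Y'=Y_0-Y^\Pi$. The conditional expectation is taken in $H^1(B_R)\oplus L^2(B_R)$ for each $R$. Both maps commute with the translations, so $Y^\Pi$ and $Y'$ are homogeneous. Let $\mu_t^\Pi$ be the law of $U(t)Y^\Pi$.

\medskip\noindent{\bf Theorem B} {\it Let $n\ge1$, $m>0$, and let {\bf E}, {\bf S1}, {\bf S2} hold. Then (\ref{muinf}), with $Y'$ in place of $Y_0$, defines a $U(t)$-invariant GPM $\mu_\infty$ on $\cH$, and
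$$
\int F\,d\mu_t-\int F\,d(\mu^\Pi_t*\mu_\infty)\to0,\qquad t\to\infty,
$$
for every bounded continuous $F$ on $\cH$. In particular, $\mu_t$ converges if and only if $\mu_t^\Pi$ does, and one limit is Gaussian if and only if the other is.}

\medskip
Recall that $\mu_0$ is {\it mixing of all orders} if $E\prod_{i\le r}F_i(T_{x_i}Y_0)\to\prod_{i\le r}EF_i(Y_0)$ as $\min_{i\ne l}|x_i-x_l|\to\infty$, for every $r$ and all bounded measurable $F_i$.

\medskip\noindent{\bf Theorem C} {\it Let $n\ge1$, $m>0$, $A=0$. There is a translation-invariant non-Gaussian measure $\mu_0$ of zero mean with the following properties.

i) It is mixing of all orders, and $E\|Y_0\|_R^p<\infty$ for all $p,R>0$.

ii) Its covariance has the form $q(x-y)$ with $q\in C_0^\infty$.

iii) There are $t_j,s_j\to\infty$ such that $\mu_{t_j}\wto\mu_0$, while $\mu_{s_j}$ converges to the GPM with covariance $q$.}

\medskip\noindent{\bf Theorem D} {\it Let $n\ge1$, $m>0$, and let {\bf E} hold. Let $Y_0$ be homogeneous, of zero mean, with $\rho(r)\to0$ as $r\to\infty$. Suppose that the variables $\|T_hY_0\|_1^2$, $h\in\R^n$, are uniformly integrable. Then the conclusions of Theorem A hold.}

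\subsection{Remarks on the conditions, and examples}

i) {\it A trivial tail implies the $K$-property.} Suppose that $\mu_0$ is translation-invariant and $\bigcap_r\sigma(\{|x|>r\})$ is trivial. Then $\mu_0$ is mixing, hence ergodic. Let $P\subset\sigma(B_R)$ and $Q\subset\Pi$ be finite partitions, and let $h_N$ be the entropy for the lattice $Na_0\Z^n$. Then
$$
H\big(P\,|\,\sigma(\{|x|>Na_0-R\})\big)\le h_N(P)\le h_N(Q)+H(P|Q)=H(P|Q).
$$
The left side tends to $H(P)$ as $N\to\infty$. So $Q$ is independent of every such $P$, and is trivial.

Thus {\bf S3} holds for translation-invariant measures of zero mean whose Rosenblatt or Ibragimov--Linnik coefficient tends to zero, however slowly. It also holds for translation-invariant extremal Gibbs measures of zero mean, including critical ones.

ii) The $K$-property passes to factors. So Theorem A covers every centred field of finite mean energy density that is a measurable, translation-equivariant function of white noise or of a Poisson process. The covariance of such a field need not be integrable.

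iii) {\it Uniform integrability cannot be dropped from Theorem D, even under (\ref{old}).} Let $\{y_q\}$ be a Poisson process of intensity $e^{-|y|}dy$, and let $0\ne b\in C_0^\infty$ be real. Put $u_0=0$ and $v_0=\sum_q\pm e^{|y_q|/2}b(\cdot-y_q)$, with independent fair signs. The covariance of $v_0$ is $\int b(x-y)b(x'-y)dy$, and $\varphi(r)=0$ for large $r$. But $Y_0\in\cD$ almost surely, so for $A=0$ the limit is $\delta_0$, although $\cQ_\infty^{Y_0}\ne0$. Hence such a hypothesis has to be understood in the cutoff argument of \cite[Section 9]{DKKS} as well. It is automatic when $\mu_0$ is translation-invariant.

iv) Theorem B reduces the convergence problem to data of zero entropy, and we give no criterion inside that class. The return times in Theorem C are sparse. We do not know whether the time averages of $\mu_t$ have a Gaussian limit for all mixing data of zero mean.

\section{Equations with constant coefficients}

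The free dynamics is described by three propositions. They are proved in Sections 4, 5--6 and 7, respectively.

\begin{pro}\label{comp}
If $Y$ is homogeneous, then $e(U_0(t)Y)=e(Y)$, and the laws of $U_0(t)Y$, $t\in\R$, are tight in $\cH$.
\end{pro}

\begin{pro}\label{char}
Let {\bf S1}, {\bf S2} hold, and let $\Psi\in\cD$. Then
$$
E\,Ze^{i\langle U_0(t)Y',\Psi\rangle}-e^{-\frac12\cQ_\infty^{Y'}(\Psi)}EZ\to0,\qquad t\to\infty,
$$
uniformly over $\Pi$-measurable $Z$ with $|Z|\le1$.
\end{pro}

\begin{pro}\label{char2}
Under the assumptions of Theorem D, $Ee^{i\langle U_0(t)Y_0,\Psi\rangle}\to e^{-\frac12\cQ^{Y_0}_\infty(\Psi)}$ for $\Psi\in\cD$.
\end{pro}

\section{Compactness in the energy space}

\begin{lemma}\label{tight}
Let $Y_i$ be random elements of $\cH$. Suppose that for all $R,\delta>0$ there is a tight sequence $\tilde Y_i$ with $\limsup_iE\|Y_i-\tilde Y_i\|_R^2\le\delta$. Then the sequence $Y_i$ is tight.
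\end{lemma}

\begin{proof}
It suffices to prove tightness in each Hilbert space $H^1(B_R)\oplus L^2(B_R)$. There it means that, for each $\ve$, some finite union of $\ve$-balls has probability at least $1-\ve$ for all large $i$. This follows from Chebyshev's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
Take expectations in the energy inequality $\|U_0(t)Y\|_R^2\le\|Y\|^2_{R+|t|}$, divide by $|B_R|$ and let $R\to\infty$. As in \cite[Section 5]{DKKS}, this gives $e(U_0(t)Y)\le e(Y)$, and equality follows by reversibility.

Let $M_\delta$ be the convolution with a mollifier of width $\delta$. It maps bounded subsets of $\cH$ to precompact ones, so the family $M_\delta U_0(t)Y$ is tight. It also commutes with $U_0(t)$. Therefore
$$
E\|(1-M_\delta)U_0(t)Y\|_R^2=E\|(1-M_\delta)Y\|_R^2 ,
$$
which tends to zero with $\delta$ by dominated convergence. Now apply Lemma \ref{tight}.
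\end{proof}

\section{Approximation with a finite range of dependence}

In this section and the next, {\bf S1} holds and $\|\cdot\|$ is the norm of $L^2(\mu_0)$. Put $V_xf=f\circ T_{-x}$. Let $a=a_0/N$ with a positive integer $N$, so that $a\Z^n$ acts ergodically.

We use the {\it weak Pinsker theorem} \cite{Au}: for every $\ve>0$, a free ergodic measure-preserving action of a countable amenable group on a standard probability space is isomorphic to the direct product of a Bernoulli shift and an action of entropy less than $\ve$.

\begin{lemma}\label{approx}
Let $F\in L^2(\mu_0;\R^2)$, $E(F|\Pi)=0$ and $\ve>0$. There are a bounded $\tilde F$ and a finite set $\Lambda\subset\Z^n$ such that $\|F-\tilde F\|<\ve$ and
\begin{equation}\label{ins}
E\big(\tilde F\,\big|\,\Pi\vee\sigma(V_{aj}\tilde F:\ j\notin\Lambda)\big)=0 .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1.} An ergodic $\Z^n$-action of positive entropy is free. Indeed, its stabiliser is almost surely constant, and the entropy vanishes if a nonzero element acts trivially.

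Apply the weak Pinsker theorem repeatedly, each time to the factor of small entropy. If a factor has zero entropy, keep it from then on. We get decreasing $a\Z^n$-invariant $\sigma$-algebras $\cF_r$ of entropy less than $1/r$. For each $r$, the whole $\sigma$-algebra is generated by $\cF_r$ and an i.i.d.\ field $\eta_j=V_{aj}\eta_0$ independent of $\cF_r$. This field collects the Bernoulli factors of the first $r$ steps.

{\it Step 2.} We claim that $\bigcap_r\cF_r=\Pi$. The intersection has zero entropy, so it lies in $\Pi$. Conversely, take finite partitions $Q\subset\Pi$ and $P\subset\sigma(\eta_j:|j|\le R)$. Let $h$ be the entropy for a sublattice so sparse that the translates of $P$ are independent. Then
$$
H(P)=h(P|\cF_r)\le h(Q|\cF_r)+H(P|Q\vee\cF_r)=H(P|Q\vee\cF_r).
$$
So $\eta$ is independent of $Q\vee\cF_r$. Since $\eta$ and $\cF_r$ generate everything, $Q\subset\cF_r$.

{\it Step 3.} By reverse martingale convergence, $\|E(F|\cF_r)\|<\ve/2$ for some $r$. Choose $R$ and a bounded $F_1$, measurable with respect to $\cF_r\vee\sigma(\eta_j:|j|\le R)$, with $\|F-F_1\|<\ve/2$. Put $\tilde F=F_1-E(F_1|\cF_r)$ and $\Lambda=\{|j|\le2R\}$. Then $\|F-\tilde F\|<\ve$. The $\sigma$-algebra in (\ref{ins}) is contained in ${\cal G}=\cF_r\vee\sigma(\eta_j:|j|>R)$, and $E(\tilde F|{\cal G})=E(\tilde F|\cF_r)=0$.
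\end{proof}

\section{Convergence of characteristic functionals}

By the spectral theorem, $V_x=\int e^{ik\cdot x}{\sf E}(dk)$. Define $\Omega=\int\om(k){\sf E}(dk)$. Real even functions of $k$ give operators that preserve real random variables. All bounded functions of $k$ give operators that commute with $E(\cdot|\Pi)$.

\begin{theorem}\label{CLT}
Let $f,g\in L^2(\mu_0)$ be real, with $E(f|\Pi)=E(g|\Pi)=0$. Put $\xi_t=\cos(t\Omega)f+\sin(t\Omega)g$. Then
$$
E\,Ze^{i\xi_t}-e^{-\frac14(\|f\|^2+\|g\|^2)}EZ\to0,\qquad t\to\infty,
$$
uniformly over $\Pi$-measurable $Z$ with $|Z|\le1$.
\end{theorem}

\begin{proof}
{\it Step 1: reduction to a lattice.} We have $\|\xi_t\|\le\|f\|+\|g\|$ for all $t$. So we may replace $f,g$ by their spectral projections to a large cube $K$ centred at $0$. Choose $a=a_0/N$ with $K\subset(-\pi/a,\pi/a)^n$. Take an even $\zeta\in C_0^\infty((-\pi/a,\pi/a)^n)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$.

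Let $C^1_t$, $C^2_t$ be the $(2\pi/a)$-periodic extensions of $\zeta\cos t\om$ and $\zeta\sin t\om$. Write $C_t^\alpha(k)=\sum_jc_j^\alpha e^{iaj\cdot k}$. The coefficients $c_j=(c^1_j,c^2_j)$ depend on $t$. They are real and summable, and $\sum_j|c_j|^2\le1$. With $F=(f,g)$,
$$
\xi_t=\xi_t(F):=\sum_{j\in\Z^n}c_j\cdot V_{aj}F .
$$
Since $|C^\alpha_t|\le1$,
\begin{equation}\label{unif}
\|\xi_t(G)\|\le2\|G\|\quad\mbox{for all } G\in L^2(\mu_0;\R^2),\ t\in\R .
\end{equation}
Fix $\ve>0$, and take $\tilde F$, $\Lambda$ from Lemma \ref{approx}.

{\it Step 2: the variance.} By (\ref{ins}), the correlations of $\tilde F$ along the lattice vanish outside $\Lambda$. Hence the spectral measures of its components, reduced modulo $(2\pi/a)\Z^n$, are absolutely continuous. So are the spectral measures themselves. Vectors with this property form a closed subspace, and $\ve$ is arbitrary, so $f$ and $g$ have it too. By the Riemann--Lebesgue lemma,
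\begin{equation}\label{var}
E\xi_t(F)^2\to\tfrac12(\|f\|^2+\|g\|^2).
\end{equation}

{\it Step 3: dispersion.} Fix $\alpha,\beta\in\{1,2\}$ and $l\in\Z^n$. Consider
$$
m_t(\theta)=\sum_jc^\alpha_jc^\beta_{j+l}e^{iaj\cdot\theta}
=\Big(\frac a{2\pi}\Big)^n\int_{[-\pi/a,\pi/a]^n}C_t^\alpha(\theta-k)C_t^\beta(k)e^{-ial\cdot k}dk .
$$
We have $|m_t|\le1$. For fixed $\theta$, this is a finite sum of oscillatory integrals with phases $\pm\om(k)\pm\om(k-b)$, where $b\in\theta+(2\pi/a)\Z^n$. These phases are analytic, and nonconstant when $b\ne0$. By Lemma \ref{RL}, $m_t(\theta)\to0$ for every $\theta\notin(2\pi/a)\Z^n$.

This has two consequences. First, take $\alpha=\beta$ and $l=0$. Parseval's identity gives $\sum_j|c_j^\alpha|^4\to0$, so
\begin{equation}\label{small}
\max_j|c_j|\to0 .
\end{equation}
Second, let $H\in L^2(\mu_0)$. By ergodicity of the lattice, the spectral measure $\sigma_H$ of $H-EH$ does not charge $(2\pi/a)\Z^n$. Hence
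\begin{equation}\label{LLN}
\Big\|\sum_jc_j^\alpha c^\beta_{j+l}V_{aj}(H-EH)\Big\|^2=\int|m_t|^2d\sigma_H\to0 .
\end{equation}

{\it Step 4: Stein's argument.} Set
$$
X_j=c_j\cdot V_{aj}\tilde F,\quad S=\sum_jX_j,\quad S_j=\sum_{l\in\Lambda}X_{j+l},\quad\Gamma=\sum_jX_jS_j .
$$
By (\ref{ins}), $E\Gamma=ES^2=:\sigma_t^2$. By (\ref{LLN}) with $H=\tilde F^\alpha V_{al}\tilde F^\beta$, we have $\|\Gamma-\sigma_t^2\|\to0$.

Let $y(\lambda)=E\,Ze^{i\lambda S}$ for $0\le\lambda\le1$. The translate of (\ref{ins}) gives $E\,ZX_je^{i\lambda(S-S_j)}=0$. Since $|X_j|\le C|c_j|$, Taylor's formula and (\ref{small}) yield
\begin{align*}
y'(\lambda)&=i\sum_jE\,ZX_je^{i\lambda S}(1-e^{-i\lambda S_j})\\
&=-\lambda E\,Ze^{i\lambda S}\Gamma+O(\max_j|c_j|)=-\lambda\sigma_t^2y(\lambda)+o(1),
\end{align*}
uniformly in $\lambda$ and $Z$. Integrating, we get $E\,Ze^{iS}-e^{-\sigma_t^2/2}EZ\to0$. By (\ref{unif}), $\|S-\xi_t(F)\|\le2\ve$ for all $t$. It remains to use (\ref{var}) and let $\ve\to0$.
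\end{proof}

\begin{proof}[Proof of Proposition \ref{char}]
The map $\Psi\mapsto f_\Psi=\langle Y',\Psi\rangle$ is continuous from the Schwartz space to $L^2(\mu_0)$. It satisfies $V_xf_\Psi=f_{T_x\Psi}$ and $E(f_\Psi|\Pi)=0$. Hence $f_{b(D)\Psi}=\int b(k){\sf E}(dk)f_\Psi$ for real even Schwartz $b$. By approximation, the same holds for $b=\cos t\om$ and $b=\sin t\om$. Then (\ref{dual}) gives
$$
\langle U_0(t)Y',\Psi\rangle=\cos(t\Omega)f_\Psi+\sin(t\Omega)f_{\Psi^*} .
$$
Apply Theorem \ref{CLT} and (\ref{Qinf}).
\end{proof}

\section{Measures that are not translation-invariant}

Here we prove Proposition \ref{char2}. We use Bernstein's rooms and corridors as in \cite{DKKS}, but let the number of rooms grow arbitrarily slowly.

Let $K_j=j+(0,1)^n$. Since $\rho(r)<1$ for large $r$, finitely many centred $\sigma(K_j)$-measurable variables $X_j$ always satisfy
\begin{equation}\label{Ros}
E\Big(\sum X_j\Big)^2\le C\sum EX_j^2,\qquad
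E\Big(\sum X_j\Big)^4\le C\sum EX_j^4+C\Big(\sum EX_j^2\Big)^2 .
\end{equation}
Here $C$ depends only on $n$ and $\rho$; see \cite[Section 2]{BT} and \cite[Theorem 29.30]{Br}.

The first bound gives $\cQ^{Y_0}(\Psi)\le C\|\Psi\|^2_{L^2}$, so $Y_0$ has a bounded spectral density. Put $\Phi_t=U_0'(t)\Psi$. By (\ref{dual}) and the Riemann--Lebesgue lemma, $E\langle Y_0,\Phi_t\rangle^2\to\cQ^{Y_0}_\infty(\Psi)$.

The function $\Phi_t$ is supported in $B_{t+C}$, and $\sup|\Phi_t|\le Ct^{-n/2}$ \cite[Section 7]{DKKS}. So $\langle Y_0,\Phi_t\rangle$ is a sum of $O(t^n)$ centred variables $X_j=\langle Y_0,1_{K_j}\Phi_t\rangle$ with $|X_j|\le Ct^{-n/2}z_j$. Here $z_j=\|Y_0\|_{L^2(K_j)}$, and the $z_j^2$ are uniformly integrable.

Choose integers $N=N_t\to\infty$ with $N\le t^{1/4}$ and $N\rho(\sqrt t)\to0$. Group the cubes by their last coordinate into $N$ rooms of width $O(t/N)$, separated by corridors of width $\lceil\sqrt t\rceil$. Let $r_1,\dots,r_N$ be the sums over the rooms. By (\ref{Ros}), $Er_i^2\le C/N$, and the sum over all corridors has variance $O(N/\sqrt t)$. Also
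$$
\sum_{i\ne l}|Er_ir_l|+\Big|Ee^{i\sum r_l}-\prod Ee^{ir_l}\Big|\le CN\rho(\sqrt t)\to0 .
$$
Thus $\sum Er_i^2\to\cQ_\infty^{Y_0}(\Psi)$, and it remains to check the Lindeberg condition.

Write $r_i=r_i'+r_i''$, where $r'_i$ is the sum of the variables $X_j1_{z_j\le M}$ after centring. By (\ref{Ros}), $E(r_i')^4\le CM^4/N^2$ and $E(r_i'')^2\le\delta(M)/N$, where $\delta(M)\to0$ as $M\to\infty$. Therefore
$$
\sum_iE\,r_i^21_{|r_i|>\ve}\le\frac{CM^4}{\ve^2N}+4\delta(M).
$$
Let $t\to\infty$ and then $M\to\infty$. \qed

\section{Scattering for homogeneous random data}

\begin{pro}\label{scat}
Let $n\ge1$ and let {\bf E} hold. For every homogeneous $Y$ and every $R>0$,
$$
\lim_{T\to\infty}\ \sup_{t\ge T}E\|U(t)Y-U(T)U_0(t-T)Y\|_R^2=0 .
$$
\end{pro}

\begin{proof}
Let $u(\tau)$ be the first component of $U_0(\tau)Y$. The operator $L=(\nabla-iA)^2-\Delta$ is of first order, with coefficients supported in $B_{R_0}$. By Duhamel's formula,
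\begin{equation}\label{Duh}
U(t)Y-U(T)U_0(t-T)Y=\int_T^tU(s)\big(0,Lu(t-s)\big)ds .
\end{equation}

{\it Case 1: $n\ge3$, or $n=2$ and $\partial_1A_2\not\equiv\partial_2A_1$.} We use the local energy decay that comes from Vainberg's theory \cite{V}; see \cite[Lemmas 10.3 and 7.1]{DKKS}. It states that $\|U(s)X\|_R\le C\ve(s)\|X\|_{R_0}$ for $X$ supported in $B_{R_0}$. Here $\ve(s)=(1+s)^{-3/2}$ for $n\ge3$, and $\ve(s)=(1+s)^{-1}\ln^{-2}(2+s)$ for $n=2$. By Minkowski's inequality and Proposition \ref{comp}, the mean square of the seminorm of (\ref{Duh}) is at most $Ce(Y)\big(\int_T^\infty\ve(s)ds\big)^2$.

In the remaining cases $A=\nabla\chi$. Then $U(t)=\bar b\,U_0(t)\,b$ with $b=e^{-i\chi}$.

{\it Case 2: $n=2$ and $\partial_1A_2\equiv\partial_2A_1$.} We can take $\chi$ supported in $B_{R_0}$. Then
$$
U(t)=\bar bU_0(t)+r(t),\qquad r(t)=\bar bU_0(t)(b-1).
$$
Inside the light cone the free fundamental solution is $\cos(m\sqrt{t^2-|x|^2})/(2\pi\sqrt{t^2-|x|^2})$. It is $O(1/t)$ on bounded sets, together with its derivatives. So $\|r(t)X\|_R\le Ct^{-1}\|X\|_{R_0}$ for large $t$. The left side of (\ref{Duh}) equals $r(t)Y-r(T)U_0(t-T)Y$, and the claim follows.

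{\it Case 3: $n=1$.} Now $b'\in C_0^\infty$, and $U(s)(0,Lu)=\bar bU_0(s)(0,f)$ with $f=b''u+2b'u'$. Note that $\int f\,dx=\int b'u'dx$. Inside the light cone the fundamental solution is $\frac12J_0(m\sqrt{s^2-x^2})$. The asymptotics of the Bessel function give, in the seminorm $\|\cdot\|_R$,
$$
U_0(s)(0,f)=s^{-1/2}\sum_\pm\gamma_\pm e^{\pm ims}\int f\,dx+O(s^{-3/2}\|f\|_{L^2}),
$$
with constant vectors $\gamma_\pm\in\mathbb C^2$. The remainder is treated as in Case 1. We are left with
$$
I_\pm=\int_T^ts^{-1/2}e^{\pm ims}\int b'(x)\,\partial_xu(x,t-s)\,dx\,ds .
$$
Let $\sigma_0,\sigma_1$ be the spectral measures of the two components of $Y$. Then $\int\om^2d\sigma_0+\int d\sigma_1<\infty$. We have $u(\tau)=\cos(\tau\om)Y^0+\om^{-1}\sin(\tau\om)Y^1$ and
$$
\Big|\int_T^ts^{-1/2}e^{i\lambda s}ds\Big|^2\le C\min\Big(\frac1{|\lambda|},\frac1{T\lambda^2}\Big).
$$
Consequently,
$$
E|I_\pm|^2\le C\int_{k\ne0}k^2\min\Big(\frac1{\om-m},\frac1{T(\om-m)^2}\Big)\big(d\sigma_0+\om^{-2}d\sigma_1\big).
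$$
Since $k^2/(\om-m)=\om+m$, this tends to zero as $T\to\infty$ by dominated convergence.
\end{proof}

\section{Convergence to equilibrium for variable coefficients}

\begin{proof}[Proof of Theorems A and B]
By Propositions \ref{comp}, \ref{scat} and Lemma \ref{tight}, the sequence $U(t_i)Y$ is tight for every homogeneous $Y$ and all $t_i\to\infty$.

By Propositions \ref{comp} and \ref{char}, the law of $U_0(t)Y'$ converges in $\cH$ to the GPM $\gamma$ with covariance $\cQ^{Y'}_\infty$. As a limit, $\gamma$ is $U_0(t)$-invariant. By Fatou's lemma, a random function $X$ with law $\gamma$ is homogeneous.

The functions $U(T)U_0(t-T)X$ and $U(T)X$ have the same law. So Proposition \ref{scat}, applied to $X$, shows that $\hat\gamma(U'(T)\Psi)$ converges as $T\to\infty$. By tightness, the law of $U(T)X$ converges in $\cH$ to a measure $\mu_\infty$. It is Gaussian and $U(t)$-invariant, and is given by (\ref{muinf}) with $Y'$ in place of $Y_0$.

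Fix $T$. Apply Proposition \ref{char} at time $t-T$, with the test function $U'(T)\Psi$ and $Z=\exp i\langle U(T)U_0(t-T)Y^\Pi,\Psi\rangle$. As $t\to\infty$,
$$
Ee^{i\langle U(T)U_0(t-T)Y_0,\Psi\rangle}-\hat\gamma(U'(T)\Psi)\,Ee^{i\langle U(T)U_0(t-T)Y^\Pi,\Psi\rangle}\to0 .
$$
Now let $T\to\infty$, and use Proposition \ref{scat} for $Y_0$ and $Y^\Pi$. We obtain
$$
\hat\mu_t(\Psi)-\hat\mu_t^\Pi(\Psi)\hat\mu_\infty(\Psi)\to0 .
$$
Together with tightness, this proves the convergence in Theorem B. The last assertion follows on dividing by $\hat\mu_\infty$, which is the exponential of a quadratic form. Theorem A is the case $Y^\Pi=0$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Repeat the argument with $Y'=Y_0$ and $Y^\Pi=0$, using Proposition \ref{char2} instead of Proposition \ref{char}.
\end{proof}

\section{A mixing measure that returns from equilibrium}

We prove Theorem C. The measure is built from a Poisson superposition of wave packets, each convolved with many sparse random combs. The $j$th comb selects frequencies whose phases $e^{-it_j\om(k)}$ nearly coincide, yet on average it hardly increases the spectral density anywhere. The use of random spacings to get mixing is in the spirit of Ornstein \cite{Or}. The reduction of multiple mixing to a pair estimate for infinitely divisible fields goes back to Maruyama \cite{Ma}.

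Let $B$ be the closed unit ball. The tori $\T=\R/2\pi\Z$ and $\T^n$ carry normalised Lebesgue measure.

\subsection{Random combs}

\begin{lemma}\label{comb}
Let $0<\ve<1$ and $L\ge1$. There are a time $t\ge L$, an integer $M$ and a random point $(\kappa,\ell,\theta)\in\T^n\times[L,2L]\times\T$ with the following properties. The law of $\ell$ has density at most $2/L$, and the measure $\nu=\sum_{a\in\{0,\dots,M-1\}^n}e^{-i\kappa\cdot a}\delta_{\ell a}$ satisfies, for all $k\in B$,
\begin{equation}\label{combs}
M^{-n}E|\hat\nu(k)|^2\le1+\ve,\qquad
M^{-n}E\,|e^{-it\om(k)}-e^{i\theta}|^2|\hat\nu(k)|^2\le\ve .
\end{equation}
\end{lemma}

\begin{proof}
{\it Step 1.} Let $P=\{p\in\Z^n:2\pi|p|\le2L+2\pi\sqrt n\}$. Choose $\chi\in C_0^\infty((0,2\pi)^n)$ of mean $1$, with $0\le\chi\le1+\ve/2$. We require its support to avoid the finitely many hyperplanes $|\kappa+2\pi p|=|\kappa+2\pi p'|$, where $p\ne p'$ lie in $P$. Choose a smooth $\beta\ge0$ on $\T$, of mean $1$, supported in $[-\ve/2,\ve/2]$. For $\kappa\in[0,2\pi)^n$ put
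$$
w_t(\kappa,\ell,\theta)=\chi(\kappa)\prod_{p\in P}\beta\Big(\theta+t\om\Big(\frac{\kappa+2\pi p}\ell\Big)\Big).
$$
This is a continuous function on $\T^n\times[L,2L]\times\T$. Expand $\beta$ in its Fourier series. Then
$$
\bar w_t(\kappa,\ell):=\int w_t\,d\theta=\chi(\kappa)\Big(1+\sum_{\bf n}b_{\bf n}e^{it\Phi_{\bf n}(\kappa,\ell)}\Big),\quad
\Phi_{\bf n}=\sum_{p\in P}n_p\,\om\Big(\frac{\kappa+2\pi p}\ell\Big).
$$
Here ${\bf n}$ runs over the nonzero vectors of $\Z^P$ with $\sum n_p=0$, and $\sum|b_{\bf n}|<\infty$.

{\it Step 2.} Fix $\ell$, and let $\kappa$ run over a line through a point where $\chi\ne0$. On it, the squares of the functions $\om((\kappa+2\pi p)/\ell)$ are distinct quadratic polynomials with the same leading coefficient. By Lemma \ref{roots}, $\Phi_{\bf n}(\cdot,\ell)$ is nonconstant. By Lemma \ref{RL},
\begin{equation}\label{w1}
\int\bar w_t(\kappa,\ell)\,d\kappa\to1\quad\mbox{as }t\to\infty,\mbox{ uniformly in }\ell .
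\end{equation}

{\it Step 3.} Fix $k\in B$, and integrate along the curve $\kappa=\ell k$ mod $2\pi\Z^n$. Each oscillating term splits into integrals indexed by $p_0\in P$. Their amplitudes are $\chi(\ell k-2\pi p_0)$, and their phases are
$$
\sum_pn_p\,\om\big(k+\lambda(p-p_0)\big),\qquad\lambda=2\pi/\ell .
$$
Suppose that the amplitude is not identically zero. Then the polynomials $m^2+|k+\lambda(p-p_0)|^2$ in $\lambda$ are distinct, by the choice of $\chi$. They agree at $\lambda=0$, so no two are proportional. Also $n_p\ne0$ for some $p\ne p_0$, since $\sum n_p=0$. By Lemma \ref{roots}, the phase is nonconstant. Lemma \ref{RL} now gives
\begin{equation}\label{w2}
\limsup_{t\to\infty}\ \sup_{k\in B}\frac1L\int_L^{2L}\bar w_t(\ell k,\ell)\,d\ell\le1+\frac\ve2 .
\end{equation}

{\it Step 4.} Fix a large $t$, and give $(\kappa,\ell,\theta)$ the density proportional to $w_t$. By (\ref{w1}), the normalising factor is close to $1/L$, and the density of $\ell$ is at most $2/L$.

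The function $M^{-n}|\hat\nu(k)|^2$ is the Fej\'er kernel evaluated at $\ell k-\kappa$. As $M\to\infty$, both expectations in (\ref{combs}) therefore converge, uniformly in $k\in B$, to the integrals over $\ell,\theta$ with $\kappa=\ell k$. By (\ref{w2}), the first limit is at most $1+3\ve/4$. Since $w_t(\ell k,\ell,\theta)$ contains the factor $\beta(\theta+t\om(k))$, the second limit is at most $\ve^2/4$ times the first. So (\ref{combs}) holds for large $M$.
\end{proof}

\subsection{Construction of the measure}

Fix $\phi\ne0$ with $\hat\phi\in C_0^\infty$ supported in $B$. Put $S_t=e^{-it\om(D)}$, so that $\|S_t\phi\|_\infty\to0$. With $\Psi\in\cD$ we associate the Schwartz functions
$$
\psi(x)=\big(\overline{\Psi^0}-i\om(D)\overline{\Psi^1}\big)(-x),\qquad h=h_\Psi=\phi*\psi .
$$
Fix $\Psi_0$ for which $h_0=h_{\Psi_0}$ has $h_0(0)=1$. Take $r\in(0,1)$ with $|h_0|\ge3/4$ on $B_r$. Choose $L_1\ge8$ so large that
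\begin{equation}\label{L1}
\sum_{y\in\Sigma\setminus\{0\}}|h_0(x-y)|\le\tfrac14,\qquad x\in B_r,
\end{equation}
for every $L_1/2$-separated set $\Sigma$ containing $0$. Put $d_0=0$.

Given $L_j$, apply Lemma \ref{comb} with $\ve=2^{-j}$. This gives $t_j$, $M_j$ and random $\ell_j,\theta_j,\nu_j$, which we take independent of the earlier ones. Put
$$
N_j=(M_1\cdots M_j)^n,\qquad d_j=2\sqrt n\sum_{i\le j}L_iM_i .
$$
Choose $s_j\ge j$ with $N_j\|S_{s_j}\phi\|_\infty\le1/j$. Then choose $L_{j+1}\ge2^{j+3}(d_j+1)$ so large that
\begin{equation}\label{Lj}
\sup_x\sum_{y\in\Sigma}|S_{s_j}\phi(x-y)|\le\frac2{jN_j}
\end{equation}
for every $L_{j+1}/2$-separated set $\Sigma$.

Let $\Delta$ be the random set of finite sums $\sum\ell_ia_i$, where $a_i\in\Z^n$ and $|a_i|_\infty<M_i$. If two coefficient sequences differ last at the index $j$, the sums are at distance at least $L_j-2d_{j-1}\ge L_j/2$. So $\Delta$ is $L_1/2$-separated. The measure $\tau_J=\nu_1*\dots*\nu_J$ consists of $N_J$ atoms of modulus $1$, and their differences lie in $\Delta$.

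Let $h$ be a Schwartz function with $\hat h$ supported in $B$. Separation, Parseval's identity and (\ref{combs}) give, uniformly in $J$,
\begin{equation}\label{V}
\|h*\tau_J\|_\infty\le C(h),\qquad\cV_J(h):=N_J^{-1}E\|h*\tau_J\|_{L^2}^2\le3\|h\|^2_{L^2},
\end{equation}
because $\prod_j(1+2^{-j})<3$.

Let $\{x_q\}$ be a Poisson process of intensity $1/N_J$. Attach to its points independent uniform phases $\alpha_q$ and independent copies $\tau_J^{(q)}$ of $\tau_J$. Define
$$
Z_J(x)=\sum_qe^{i\alpha_q}(\phi*\tau_J^{(q)})(x-x_q),\qquad Y_J=(Z_J,-i\om(D)Z_J).
$$
Applying $U_0(t)$ to $Y_J$ replaces $\phi$ by $S_t\phi$. By Campbell's formula,
$$
Ee^{i\langle U_0(t)Y_J,\Psi\rangle}=e^{-\cL_J(S_th_\Psi)},\qquad
\cL_J(h):=N_J^{-1}E\int G(h*\tau_J)\,dx ,
$$
where $G(z)=1-J_0(|z|)$. This function is positive for $z\ne0$, and
\begin{equation}\label{G}
\begin{array}{ll}
G(z)\le|z|,&|G(z)-G(z')|\le|z-z'|(|z|+|z'|),\\[1mm]
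|G(z)-\frac14|z|^2|\le|z|^4,\quad&|G(z+z')-G(z)-G(z')|\le|z||z'| .
\end{array}
\end{equation}

By (\ref{V}), all cumulants of $Y_J(x)$ and of its derivatives are bounded uniformly in $J$. So along a subsequence the laws of $Y_J$ converge in $\cH$ to a measure $\lambda$. It is symmetric and translation-invariant, and its local energy has all moments. Along this subsequence $\cL_J(S_th_\Psi)$ has a limit $\cL(S_th_\Psi)$, and $\hat\lambda(U_0'(t)\Psi)=e^{-\cL(S_th_\Psi)}$.

By (\ref{V}) and (\ref{G}), $|\cL_J(sh)-s^2\cV_J(h)/4|\le C(h)s^4$ for $s\in\R$. Hence $\cV_J(h_\Psi)$ has a limit $\cV(h_\Psi)$ along the subsequence, and the covariance of $\lambda$ is $\cQ_\lambda(\Psi)=\cV(h_\Psi)/2$. It is $U_0'(t)$-invariant, since $\cV_J(S_th)=\cV_J(h)$.

By (\ref{V}), $\cQ_\lambda(\Psi)\le C\int_B|\hat\Psi|^2dk$. Choose a real $b\in C_0^\infty$ with $|\hat b|$ so large on $B$ that
$$
\cQ_\lambda(\Psi)\le\cQ_*(\Psi):=\|b*\Psi^0\|_{L^2}^2+\|\om(D)b*\Psi^1\|_{L^2}^2 .
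$$
The form $\cQ_*$ is $U'_0(t)$-invariant, and its kernel is $q(x-y)$ with $q\in C_0^\infty$. The nonnegative form $\cQ_*-\cQ_\lambda$ has a rapidly decreasing spectral density. So it is the covariance of a GPM $\lambda'$ on $\cH$, invariant under translations and under $U_0(t)$. We set
$$
\mu_0=\lambda*\lambda' .
$$
Its covariance is $\cQ_*$. This gives ii) and the moment bounds in i).

\subsection{Proof of Theorem C}

{\it Step 1: $\mu_0$ is not Gaussian.} By (\ref{L1}) and (\ref{V}), we have $1/2\le|h_0*\tau_J|\le C$ on $N_J$ disjoint balls of radius $r$. Hence $\cL(h_0)>0$. On the other hand, $\cL(sh_0)\le|s|\,\|h_0\|_{L^1}$ by (\ref{G}). So $\ln\hat\mu_0(s\Psi_0)$ is not quadratic in $s$.

{\it Step 2: return at the times $t_j$.} Let $h=h_\Psi$ and $J\ge j$. By (\ref{combs}) and independence,
$$
N_J^{-1}E\|(S_{t_j}h-e^{i\theta_j}h)*\tau_J\|_{L^2}^2\le3\cdot2^{-j}\|h\|^2_{L^2}.
$$
The function $G$ depends only on $|z|$. So (\ref{G}), (\ref{V}) and the Cauchy--Schwarz inequality give
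$$
|\cL_J(S_{t_j}h)-\cL_J(h)|\le6\cdot2^{-j/2}\|h\|^2_{L^2}.
$$
Thus $\hat\mu_{t_j}\to\hat\mu_0$. By Proposition \ref{comp}, $\mu_{t_j}\wto\mu_0$.

{\it Step 3: equilibrium at the times $s_j$.} For $J>j$, the support of $\nu_{j+1}*\dots*\nu_J$ is $L_{j+1}/2$-separated. By (\ref{Lj}), $\|S_{s_j}h*\tau_J\|_\infty\le2\|\psi\|_{L^1}/j$. Then (\ref{G}) gives
$$
|\cL_J(S_{s_j}h)-\tfrac14\cV_J(h)|\le C(\Psi)j^{-2}.
$$
Hence $\hat\mu_{s_j}(\Psi)\to e^{-\cQ_*(\Psi)/2}$. With Proposition \ref{comp}, this completes iii).

{\it Step 4: a distant point is unlikely to be near $\Delta$.} We show that for each $R$,
\begin{equation}\label{far}
{\rm Prob}\,({\rm dist}(x,\Delta)\le R)\to0,\qquad|x|\to\infty .
\end{equation}
Suppose that $|x-z|\le R$ for some $z\in\Delta$ whose last nonzero coefficient is $a_j$. Then $d_j\ge|x|-R$, so $j$ is large when $|x|$ is. Put $d=d_{j-1}+R$; then $d\le L_j/4$ for large $j$.

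We have $|x-\ell_ja_j|\le d$. So $\big||x_s|-\ell_ji\big|\le d$ for some coordinate $s$ and some integer $i\ge1$. This forces $|x_s|\ge3d$ and
$$
\frac{|x_s|-d}{2L_j}\le i\le\frac{|x_s|+d}{L_j}.
$$
The ratio of these endpoints is at most $4$. Hence the admissible values of $\ell_j$ form a set of measure at most $\sum_i2d/i\le8d$. The probability for a given $j$ is thus at most $16nd/L_j\le C(R)2^{-j}$. Summing over the $j$ with $d_j\ge|x|-R$ proves (\ref{far}).

{\it Step 5: mixing of all orders.} For Schwartz $h,h'$, put $g(x)=\int|h(y)||h'(y+x)|dy$. Then
$$
N_J^{-1}E\int|h*\tau_J|(y)\,|h'*\tau_J|(y+x)\,dy\le E\sum_{z\in\Delta}g(x-z).
$$
The right side does not depend on $J$. It tends to zero as $|x|\to\infty$ by (\ref{far}), since $\Delta$ is uniformly separated and $g$ decreases rapidly. By the last inequality in (\ref{G}), for $h_i=h_{\Psi_i}$,
$$
\cL\Big(\sum_iT_{x_i}h_i\Big)\to\sum_i\cL(h_i)\qquad\mbox{as }\min_{i\ne l}|x_i-x_l|\to\infty .
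$$
The covariance of $\lambda'$ also vanishes at infinity. Therefore $\hat\mu_0(\sum_iT_{x_i}\Psi_i)\to\prod_i\hat\mu_0(\Psi_i)$. The functionals $e^{i\langle Y,\Psi\rangle}$ span a dense subspace of $L^p(\mu_0)$ for every $p<\infty$. So $\mu_0$ is mixing of all orders. \qed

\section{Appendix. Oscillatory integrals}

\begin{lemma}\label{RL}
Let $K$ be a closed cube, and let $z$ range over a compact metric space. Let $a(\cdot,z)\in L^1(K)$ and the real function $\Phi(\cdot,z)\in C^2(K)$ depend continuously on $z$. Suppose that for each $z$, either $a(\cdot,z)=0$, or $\Phi(\cdot,z)$ is real-analytic and nonconstant. Then $\int_Ka(s,z)e^{it\Phi(s,z)}ds\to0$ as $t\to\infty$, uniformly in $z$.
\end{lemma}

\begin{proof}
It suffices to consider sequences $t_i\to\infty$ and $z_i\to z$. We may replace $a(\cdot,z_i)$ by $a(\cdot,z)$, and assume that the latter is nonzero. The critical set of $\Phi(\cdot,z)$ is then closed and has measure zero. Approximate $a(\cdot,z)$ in $L^1$ by a smooth function supported inside $K$, away from this set. On its support $|\nabla\Phi(\cdot,z_i)|\ge c>0$ for large $i$. One integration by parts gives $O(1/t_i)$.
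\end{proof}

\begin{lemma}\label{roots}
Let $q_1,\dots,q_r$ be polynomials of degree two, positive on $\R$, no two of them proportional. Then $1,\sqrt{q_1},\dots,\sqrt{q_r}$ are linearly independent on every interval.
\end{lemma}

\begin{proof}
Each $q_i$ has one simple root in the upper half-plane, and these roots are distinct. Continue a linear relation analytically around the root of $q_i$. Only $\sqrt{q_i}$ changes sign, so its coefficient is zero.
\end{proof}

\end{document}
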